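# Zero-point barrier and the Rabi frequency of a four-site atomtronic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the frequency of the coherent oscillations between the two counter-propagating flow-states of a non-rotating four-site Bose-Hubbard ring. Its weak dependence on the particle number $N$ has been observed numerically and ascribed to chaos-assisted tunneling. For weak interaction we prove an asymptotic formula, including the prefactor. For even $N$ the frequency is proportional to $N^{2/3}\exp(-S\sqrt N+S'N^{1/6})$, where $S=4\pi^{3/2}/\Gamma(1/4)^2\approx1.694$ and $S'$ is fixed by the ground energy of an anharmonic oscillator. The barrier that separates the flow-states consists entirely of zero-point energy.

## 1. Introduction

A ring of cold atoms can serve as a qubit if two of its flow-states form an isolated doublet [1]. The difficulty is the splitting $\Delta_s$, which sets the Rabi frequency. In a ring with half a flux quantum the flow-states are separated by a classical barrier, and $\Delta_s$ is exponentially small in $N$ [2,3].

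Arwas and Cohen [2] found a more favorable configuration: the states with winding numbers $m=\pm1$ in a non-rotating ring of $M=4$ sites. Their numerics show Rabi oscillations whose frequency falls much more slowly with $N$. They attributed this to chaos-assisted tunneling [4], and gave a rough second-order estimate. Later studies addressed the stability of flow-states [5,6] and chaos-assisted tunneling in coupled dimers [7]. To our knowledge the $N$ dependence of this frequency has not been derived.

We ask: **(A)** What stabilizes the $m=\pm1$ states? **(B)** Do they form an isolated two-level system at large $N$? **(C)** How does $\Delta_s$ depend on $N$?

Our results concern hopping $K$ and on-site interaction $U$ that satisfy $N^2U/K\ll1$. **(1)** The flow-states are selected by zero-point energy from a circle of classically degenerate states. **(2)** They form a doublet that is protected by a gap of order $UN^{2/3}$, and the current oscillates with asymptotically full amplitude. **(3)** The splitting is a stretched exponential, given with its prefactor in Eq. (7). **(4)** No level lies near the doublet, so in this regime the enhancement needs no mediating chaotic state. The theorem does not cover the value $NU/K=1$ of the simulations in [2]; we comment on that case in Section 7.

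Several ingredients have precedents. The classical circle and its Bogoliubov frequencies appear in Nigro, Capuzzi and Jezek [8]. Tunneling through a cusped zero-point barrier, with an exponent proportional to the square root of the large parameter, was studied by von Delft and Henley [9] for kagome spins. They applied steepest descent to a model barrier. Wells created by zero-point energy are the "miniwells" of Helffer and Sjöstrand [10], and Deleporte [11] has analyzed their low-energy spectrum for Toeplitz operators. Here the transverse frequency vanishes at the bottom of the well, so the adiabatic approximation fails there. The main task is to connect this non-adiabatic region to the barrier, and to prove that the connection coefficient is not zero.

*Outline.* Section 2 defines the model and states the result. Section 3 turns the eigenvalue problem into a differential equation. Sections 4 and 5 treat the wells and the barrier. Section 6 completes the proof, and Section 7 discusses its scope.

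## 2. Model and Methods

We consider $N$ bosons with the Hamiltonian and current

$$\mathcal H=\sum_{j=1}^4\Big[\frac U2a_j^{\dagger2}a_j^2-\frac K2(a_{j+1}^\dagger a_j+\text{h.c.})\Big],\qquad I=\frac{iK}{8}\sum_{j=1}^4(a_{j+1}^\dagger a_j-\text{h.c.}),\tag{1}$$

where $a_5=a_1$ and $U,K>0$. We write $u=NU/K$ and $\varepsilon=uN$. The maximal current is $NK/4$. The letters $c,C$ denote positive constants that do not depend on the parameters.

### 2.1 Semiclassical perspective

This subsection is motivation, and is not used in the proof. For every $\theta$ the configuration $a=(\sqrt N/2)(1,e^{i\theta},-1,-e^{i\theta})$ is classically stationary, with the same energy [8]. The flow-states are the points $\theta=\pm\pi/2$, so no classical barrier separates them. The transverse frequencies are

$$\omega_\pm=K\sqrt{1\pm(u/2)|\cos\theta|},\tag{2}$$

and the two modes carry energies of opposite sign. The zero-point energy is therefore $(\omega_+-\omega_-)/2\approx(UN/4)|\cos\theta|$, up to a constant. The kinetic energy of $\theta$ is $-(U/2)\partial_\theta^2$. This suggests the tunneling exponent $\sqrt{N/2}\int_{-\pi/2}^{\pi/2}\sqrt{\cos\theta}\,d\theta$.

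### 2.2 Resonant multiplet perspective

Define

$$s_i=\frac{a_i+a_{i+2}}{\sqrt2},\qquad d_i=\frac{a_i-a_{i+2}}{\sqrt2}\quad(i=1,2),\qquad b_\pm=\frac{s_1\pm s_2}{\sqrt2}.$$

Let $N_i=d_i^\dagger d_i$ and $n_\pm=b_\pm^\dagger b_\pm$, and put

$$J=\tfrac12(N_1-N_2),\qquad n=\tfrac12(n_++n_-),\qquad \ell=n_+-n_-,\qquad B=b_+b_-.$$

Then $I=(iK/4)(d_2^\dagger d_1-\text{h.c.})$ and $\mathcal H=-K\ell+\frac U4(V+\frac12N^2-2N)$, where

$$V=2N-\tfrac12N^2+\sum_{i=1,2}\Big[s_i^{\dagger2}s_i^2+d_i^{\dagger2}d_i^2+4s_i^\dagger s_iN_i+(s_i^{\dagger2}d_i^2+\text{h.c.})\Big].\tag{3}$$

For small $\varepsilon$ the spectrum separates into multiplets labeled by $\ell$. The $m=\pm1$ states belong to $\ell=0$, which we call the resonant multiplet. We measure its levels $E$ in units of $U/4$, omitting the constant in $\mathcal H$. The projection of $V$ on $\ell=0$ is

$$\begin{aligned}W&=2J^2+N+(2N+1)n-3n^2+\big[B^\dagger(d_1^2-d_2^2)+\text{h.c.}\big]\\&=2J^2+n(n+1)+\xi_1^\dagger\xi_1+\xi_2^\dagger\xi_2,\end{aligned}\tag{4}$$

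with $\xi_1=b_+^\dagger d_1+b_-d_1^\dagger$ and $\xi_2=b_+^\dagger d_2-b_-d_2^\dagger$.

The parities of $N_1$ and $N_2$ are conserved by $\mathcal H$. The reflection $a_1\leftrightarrow a_2$, $a_3\leftrightarrow a_4$ exchanges them. For odd $N$ the two parities differ, so the multiplet consists of exactly degenerate pairs and $\Delta_s=0$. This is a selection rule of the kind noted in [3]. From now on $N$ is even, and the multiplet has two sectors, labeled by $\tau=(-1)^{J+n}$.

### 2.3 Two-level system perspective

The neighborhood of a flow-state will be described by the parameter-free Hamiltonian

$$h=-2\partial_x^2-\partial_y\,y\,\partial_y+x^2y+y^2,\qquad x\in\mathbb R,\ y\ge0.\tag{5}$$

Let $\phi>0$ be its normalized ground state and $e_0$ its ground energy. Appendix C shows that $1.5\le e_0<1.79$. Set $\Lambda=\Gamma(1/4)^2/(4\sqrt\pi)\approx1.854$.

**Theorem.** *The limit*

$$\alpha_\infty=\lim_{x\to\infty}2^{1/4}x^{3/4}\,e^{(\sqrt2/3)(x-e_0)^{3/2}}\int_0^\infty e^{-xy}\phi(x,y)\,dy\tag{6}$$

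*exists and is strictly positive. Let $N\to\infty$ through even values, with $\varepsilon=N^2U/K\to0$. Then the two lowest levels of the resonant multiplet are separated from all other levels of $\mathcal H$ by at least $cUN^{2/3}$. Their splitting is*

$$\boxed{\ \Delta_s=\big(4\alpha_\infty^2+o(1)\big)\,UN^{2/3}\exp\Big[-\frac\pi\Lambda\sqrt N+\Lambda\big(e_0+O(\varepsilon^2)\big)N^{1/6}\Big].\ }\tag{7}$$

*An equal superposition of the two eigenstates, with a suitable relative phase, carries the current $\langle I(t)\rangle=(1+o(1))(NK/4)\cos(\Delta_st)$ at all times.*

The $O(\varepsilon^2)$ term can be dropped if $\varepsilon=o(N^{-1/12})$. Since the theorem holds along every sequence, there is also an $\varepsilon_0>0$ such that $\ln(\Delta_s/U)=-(\pi/\Lambda)\sqrt N+O(N^{1/6})$ uniformly for $\varepsilon\le\varepsilon_0$.

## 3. An exact equation in the phase

### 3.1 Removing the square roots

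Fix a sector, and let $\sigma=+1$ or $-1$ according to whether $N_1,N_2$ are even or odd. We use a similarity transformation of the Dyson type [12]. Define $\gamma$ on integers of the given parity by

$$\gamma(k+2)/\gamma(k)=[(k+1)/(k+2)]^{\sigma/2},$$

with $\gamma=1$ at a value of $k$ nearest to $N/2$. To a state $\Psi$ we associate

$$F(\theta)=\pi^{-1/2}\sum_Je^{iJ\theta}(-i)^{n_+}\gamma(N_1)\gamma(N_2)\,\Psi(J,n_+,n_-).\tag{8}$$

This is a trigonometric polynomial of degree at most $N/2$, with values in the Fock space of $b_\pm$. It satisfies $F(\theta+\pi)=\tau(-1)^nF(\theta)$.

In this representation $J=-i\partial_\theta$ and $N_{1,2}=L\pm J$, where $L=N/2-n$. Moreover

$$d_1^2\mapsto e^{-i\theta}\big(N_1-\tfrac{1-\sigma}2\big),\qquad d_1^{\dagger2}\mapsto e^{i\theta}\big(N_1+\tfrac{3-\sigma}2\big),$$

with occupations evaluated on the incoming state. For $d_2$ the phases are reversed. Thus $V$ becomes a differential operator

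$$V_\sigma=-2\partial_\theta^2+\mathcal C_\sigma(\theta)\partial_\theta+\mathcal D_\sigma(\theta),\qquad V_{-\sigma}=V_\sigma^\dagger,\qquad\|\mathcal C_\sigma\|\le CN.\tag{9}$$

Let $f=(f_n)$ be the $\ell=0$ component of $F$. On this component $B^\dagger|n\rangle=(n+1)|n+1\rangle$. With $D=B^\dagger-B$ and $\nabla=\partial_\theta+\frac12\cos\theta\,D$, Eq. (4) becomes

$$\begin{aligned}W_\sigma&=-2\nabla^2+T(\theta)-\sigma\sin\theta\,D,\\T&=N+(2N+1)n-3n^2-2\sin\theta\,(B^\dagger L+LB)+\tfrac12\cos^2\!\theta\,D^2.\end{aligned}\tag{10}$$

Here $T$ is Hermitian and $D$ is anti-Hermitian.

### 3.2 Eliminating the other multiplets

Write an eigenstate of the resonant multiplet as $\Psi=\psi+\Psi_\perp$, where $\psi$ is the $\ell=0$ component and $\|\psi\|=1$. Let $\eta=U/(4K)$, and define $\ell^{-1}$ to be zero on $\ell=0$. The eigenvalue equation gives

$$\Psi_\perp=\sum_{k\ge1}\eta^k\big[\ell^{-1}(V-E)\big]^{k-1}\ell^{-1}V\psi,\qquad (W-E)\psi+(n+1)X(n+1)\psi=0.\tag{11}$$

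The term containing $X=X(E)$ is the projection of $V\Psi_\perp$ on $\ell=0$.

We have $\|V-E\|\le CN^2$. Every term of $V$ that changes $\ell$ contains at least two $b_\pm$ operators, and is bounded by $CN(n+1)$. The exchange $b_+\leftrightarrow b_-$ preserves $V$, reverses $\ell$, and acts trivially on $\ell=0$. Hence the $k=1$ contribution to $X$ vanishes. The series converges because $\eta N^2=\varepsilon/4$, and

$$\|X\|\le C\varepsilon^2,\qquad\|\Psi_\perp\|\le Cu\,\|(n+1)\psi\|.\tag{12}$$

These bounds hold in three kinds of norm:

- the Hilbert norm;
- the Hilbert norm with weight $e^{\lambda(n+|J|)}$, $0\le\lambda\le1$, since $V$ changes $n+|J|$ by at most 2;
- the norm $\|wF\|_{L^2(d\theta)}$ for any weight with $|\partial_\theta\ln w|\le2\sqrt N$, since $\partial_\theta$ is then bounded by $CN$ (Appendix A).

### 3.3 The transverse problem

The leading part of $T$ is

$$T_0=N\big[2n+1-\sin\theta\,(B+B^\dagger)\big].$$

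A Bogoliubov transformation gives its levels as $N|\cos\theta|(2k+1)$, $k=0,1,\dots$. For $|\theta|<\pi/2$ its ground state satisfies

$$v_n=\sqrt{1-t^2}\;t^n,\quad t=\tan\frac\theta2,\qquad\partial_\theta v=\frac{Dv}{2\cos\theta},\qquad\|Dv\|=1,\quad\|D^2v\|=\sqrt5.\tag{13}$$

For $0\le\theta\le\pi$, summation by parts gives

$$\langle f,Tf\rangle=\sum_n\Big\{2\sin\theta\,(n+1)L\,|f_{n+1}-f_n|^2+\big[(1-\sin\theta)(N+4nL)+n(n+1)\big]|f_n|^2\Big\}-\tfrac12\cos^2\!\theta\,\|Df\|^2.$$

Likewise, $\langle f,T_0f\rangle=N\sum_n\{\sin\theta\,(n+1)|f_{n+1}-f_n|^2+(1-\sin\theta)(2n+1)|f_n|^2\}$.

Restrict now to $n\le n_*=\lfloor N/100\rfloor$. There $2L\ge0.98N$. We also have $\|Df\|\le2\|(n+1)f\|$ and $\cos^2\theta\le2(1-\sin\theta)$. For large $N$ it follows that

$$T\ \ge\ 0.93\,T_0+n(n+1).\tag{14}$$

The inequality remains true if $D$ is replaced by its restriction to $n\le n_*$.

## 4. The doublet

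Near $\theta=\pi/2$ we use the variables

$$x=N^{1/3}(\pi/2-\theta),\qquad y=N^{-1/3}n.$$

In these variables the leading part of $W_\sigma$ is $N^{2/3}h$. Appendix B proves the following.

**Proposition.** *In each sector $\tau$ the lowest level of the multiplet is simple, and equals*

$$E=\big(e_0+O(\varepsilon^2)\big)N^{2/3}+O(N^{1/3}).\tag{15}$$

*The next level in that sector is higher by at least $cN^{2/3}$. The vector $\psi$ satisfies $\langle n^2+J^2\rangle\le CN^{2/3}$, and has weight $O(e^{-cN})$ in the region $n+|J|\ge n_*-1$. With a suitable phase, $f_n(\theta)$ on $0\le\theta\le\pi$ converges to $\phi(x,y)$ in $L^2(dx\,dy)$. Finally, $f(-\theta)=\tau(-1)^nf(\theta)$.*

This proves the isolation of the doublet, because the other multiplets lie at a distance of order $K$.

It also gives the current. The operator $I$ reverses $\tau$, so its diagonal elements in the doublet vanish. It is bounded by $NK/4$, and for $n+|J|=o(N)$ it acts as $(NK/4)(\sin\theta+o(1))$. The two functions $f$ have the same limit near $\theta=\pi/2$ and opposite signs near $\theta=-\pi/2$. Also $\Psi_\perp\to0$ by Eq. (12). The off-diagonal element of $I$ is therefore $(1+o(1))NK/4$, as the theorem asserts.

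From here on $f$, $v$ and the operators are restricted to $n\le n_*$, and $v$ is normalized again. The restriction adds an $O(e^{-cN})$ source to the equation for $f$. We omit it, since all weights below are at most $e^{C\sqrt N}$. In the barrier it changes Eq. (13) by $O(e^{-cN^{2/3}})$, which is absorbed in the errors of Eq. (18).

## 5. Decay under the barrier

### 5.1 Decaying and growing amplitudes

Fix one state of the doublet. Define the turning point by $N\cos\theta_t=E$, and for $0\le\theta\le\theta_t$ put

$$\kappa=\sqrt{\tfrac12(N\cos\theta-E)},\qquad z=\int_\theta^{\theta_t}\kappa\,d\theta',\qquad Z=z|_{\theta=0}.\tag{16}$$

Set $z=0$ in the wells, and extend it to the circle by the symmetries $\theta\to-\theta$ and $\theta\to\pi-\theta$. We work in $z_0\le z\le Z$, where $z_0$ is a large constant. There $z$ is comparable to $\kappa\cos\theta$, and $\kappa^2$ is comparable to $N\cos\theta$.

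Let $Y=N^{-1/3}\kappa^{1/2}f$, $\nabla_z=-\kappa^{-1}\nabla$ and $\nu=(n+1)/\kappa$. Equations (10) and (11) become

$$\nabla_z^2Y=QY+\nu\varrho,\tag{17}$$

where

$$Q=\frac{T-\sigma\sin\theta\,D-E}{2\kappa^2}+\kappa^{-1/2}\partial_z^2\kappa^{1/2},\qquad\varrho=\tfrac12N^{-1/3}\kappa^{-1/2}X(n+1)f.$$

The last term of $Q$ is $O(z^{-2})$. The difference $T-T_0$ is bounded by $C(n+1)^2$, and $\|(n+1)^kv\|\le C/\cos^k\theta$ for $k=1,2$. Together with Eq. (13) this gives

$$\|\nabla_zv\|+\|\nu v\|\le\frac Cz,\qquad\|\nabla_z^2v\|+\|(Q-1)v\|+\|(Q^\dagger-1)v\|\le\frac C{z^2}.\tag{18}$$

On the orthogonal complement of $v$ we have $T_0\ge3N\cos\theta$. Equation (14) then yields

$$\mathrm{Re}\langle g,Qg\rangle\ge2.7\|g\|^2+\tfrac14\|\nu g\|^2\qquad(g\perp v).\tag{19}$$

Write $Y=pv+g$ with $g\perp v$, and let $q=\langle v,\nabla_zY\rangle-\langle\nabla_zv,Y\rangle$. With a prime denoting $\partial_z$,

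$$p'=q+2\langle\nabla_zv,g\rangle,\qquad q'=\langle v,QY+\nu\varrho\rangle-\langle\nabla_z^2v,Y\rangle.$$

The decaying and growing amplitudes are $\alpha=e^z(p-q)/2$ and $\beta=e^z(p+q)/2$. By Eq. (18),

$$|\alpha'|+|\beta'-2\beta|\le\frac C{z^2}\big(|\alpha|+|\beta|\big)+\frac{Ce^z}z\big(\|g\|+\|\varrho\|\big).\tag{20}$$

Next substitute $\nabla_z^2g=\nabla_z^2Y-p''v-2p'\nabla_zv-p\nabla_z^2v$ and use Eqs. (17)–(19). The result is

$$\mathrm{Re}\langle g,\nabla_z^2g\rangle\ge2.65\|g\|^2+\tfrac18\|\nu g\|^2-\frac C{z^2}\big(|p|^2+|q|^2\big)-2\|\varrho\|^2.\tag{21}$$

The reflection symmetry of $f$ supplies the boundary conditions at $z=Z$. It gives $q=0$ for $\tau=+1$ and $p=0$ for $\tau=-1$, and it makes $\|g\|^2$ even about $\theta=0$. Thus

$$\beta(Z)=\tau\alpha(Z),\qquad\mathrm{Re}\langle g,\nabla_zg\rangle(Z)=0.\tag{22}$$

### 5.2 Uniform estimates

Fix $z_1\ge z_0+1$, and define

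$$G(z)^2=\int_{z-1}^ze^{2z'}\|g\|^2dz',\qquad\mu=\max_{[z_1-1,Z]}\big(|\alpha|+|\beta|\big).$$

For $z_1\le z\le Z$ we use the Agmon weight [13]

$$w(z')=\exp\big(z'-0.6|z'-z|\big).$$

Let $\chi$ be a cutoff that rises from 0 to 1 on $[z_1-1,z_1]$. Multiply Eq. (21) by $(\chi w)^2$ and integrate by parts. The boundary term vanishes by Eq. (22). Since $|w'|^2\le2.56\,w^2$ and $2.56<2.65$,

$$\mathcal E^2\equiv\int_{z_1}^Zw^2\big(\|\nabla_zg\|^2+\|g\|^2+\|\nu g\|^2\big)\le C\Big[G(z_1)^2e^{-1.2(z-z_1)}+\frac{\mu^2}{z^2}+\mathcal R^2\Big],$$

where $\mathcal R^2=\int_{z_1-1}^Zw^2\|\varrho\|^2$.

As a function of $\theta$, the weight $w$ is admissible in Eq. (12). Therefore

$$\mathcal R^2\le C\varepsilon^4N^{-2/3}\int w^2\|(n+1)f\|^2d\theta\le C\varepsilon^4\Big[\mathcal E^2+\frac{\mu^2}{z^2}+e^{2z_1-1.2(z-z_1)}\Big].\tag{23}$$

In the last step, the region $z'\ge z_1$ contributes a multiple of $\int w^2\|\nu Y\|^2dz'$. The remaining region is controlled by $\langle n^2\rangle\le CN^{2/3}$. Absorbing the term $\varepsilon^4\mathcal E^2$, we obtain

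$$\mathcal E+\mathcal R+G(z)\le C\Big[G_1e^{-0.6(z-z_1)}+\frac\mu z\Big],\qquad G_1=G(z_1)+o(1).\tag{24}$$

Here $o(1)$ refers to $N\to\infty$ at fixed $z_1$, and $C$ does not depend on $z_1$.

Insert Eq. (24) in Eq. (20) and sum over unit intervals. Integrate $\alpha$ from $z_1$, and integrate $\beta$ backwards from $Z$. For $z_1-1\le z\le Z$ this gives

$$|\alpha(z)-\alpha(z_1)|+\big|\beta(z)-\tau\alpha(Z)e^{-2(Z-z)}\big|\le\frac C{z_1}(G_1+\mu).\tag{25}$$

Since $z_1$ is large, Eq. (25) implies

$$\mu\le C\big(|\alpha(z_1)|+G_1\big).\tag{26}$$

### 5.3 The decaying amplitude does not vanish

Let $N\to\infty$ on a bounded interval of $z$. Then $z\to(\sqrt2/3)(x-e_0)^{3/2}$. After rescaling $n$ to $y$, we have $v\to\sqrt{2x}\,e^{-xy}$ and $Y\to[(x-e_0)/2]^{1/4}\phi$ in $L^2$.

Equation (12) gives $\int\|\varrho\|^2dz=O(\varepsilon^4)$. The equations for $p'$ and $q'$ then bound $\alpha$ and $\beta$ in $H^1$ on the interval. Along a subsequence they converge locally uniformly.

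For the limiting functions put $\Omega=|\alpha|+G$. Equations (24)–(26) give, for all $z\ge z_1\ge z_0+1$,

$$|\alpha(z)-\alpha(z_1)|+|\beta(z)|\le\frac{C\,\Omega(z_1)}{z_1},\qquad G(z)\le C\,\Omega(z_1)\Big[e^{-0.6(z-z_1)}+\frac1z\Big].\tag{27}$$

With $z_1$ fixed, these inequalities show that $\Omega$ is bounded. Letting $z_1$ grow, they show that $\beta\to0$, that $G\to0$, and that $\alpha$ has a limit. This limit equals $\lim e^zp$, which is the number $\alpha_\infty$ of Eq. (6). In particular it is non-negative and does not depend on the subsequence.

Suppose that $\alpha_\infty=0$. Taking $z\to\infty$ in Eq. (27) gives $|\alpha(z_1)|\le C\Omega(z_1)/z_1$. Hence, for every $r>0$,

$$\Omega(z_1+r)\le C\big(e^{-0.6r}+1/z_1\big)\,\Omega(z_1).$$

Choose a large fixed $r$ and iterate. Then $\Omega$ and $\beta$ are $O(e^{-0.55z})$, so that $\int_{z-1}^z\|Y\|^2=O(e^{-3.1z})$. However, the positivity of $\phi$ forces $\|Y\|^2\ge c\,z^{-1/3}e^{-3z}$, by Eq. (C.1). This contradiction proves that $\alpha_\infty>0$.

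We return to finite $N$, and use Eqs. (24)–(26) with $N\to\infty$ followed by $z_1\to\infty$. In the central window $Z-1\le z\le Z$ we obtain

$$\alpha=\alpha_\infty+o(1),\qquad\beta=\tau\alpha_\infty e^{-2(Z-z)}+o(1),\qquad\int_{Z-1}^Z\big(\|g\|^2+\|\nabla_zg\|^2\big)=o(e^{-2Z}).\tag{28}$$

## 6. The Rabi frequency

We use a flux identity of Herring's type [14] for the full Hamiltonian. Label the two states by $e$ and $o$, for $\sigma=+1$ and $\sigma=-1$. By Eq. (9) they are eigenfunctions of $-\ell/\eta+V_+$ and of its adjoint. The flux

$$\mathcal J=2\langle\partial_\theta F_o,F_e\rangle-2\langle F_o,\partial_\theta F_e\rangle+\langle F_o,\mathcal C_+F_e\rangle$$

therefore obeys $\partial_\theta\mathcal J=(E_e-E_o)\langle F_o,F_e\rangle$. Since $\tau_e=-\tau_o$, we also have $\mathcal J(\theta+\pi)=-\mathcal J(\theta)$. Consequently

$$(E_e-E_o)\int_\theta^{\theta+\pi}\langle F_o,F_e\rangle\,d\theta'=-2\mathcal J(\theta).\tag{29}$$

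We average this identity over the central window, where the integral on the left is $1+o(1)$ by the Proposition.

First consider the components with $\ell\ne0$. In the window $\|f\|_{L^2(d\theta)}$ is of order $N^{-1/6}e^{-Z}$. Equations (23) and (24), with the weight centered at $Z$, give $\|w(n+1)f\|_{L^2}\le CN^{1/3}/Z\le CN^{-1/6}$. By Eq. (12) and Appendix A, the component $F_\perp$ and its derivative are then of relative size $O(u)$ and $O(uN)$. Their contribution to $\mathcal J$ is $O(uN)$ in units of $\|f_e\|\|f_o\|$. This is negligible compared with the main term below, which is of order $\sqrt N$ in the same units.

These bounds and Eq. (28) already imply $|E_e-E_o|\le e^{-c\sqrt N}$. The functions $\kappa$ and $z$ of the two states may thus be identified, with exponentially small error.

The $\ell=0$ part of the flux is

$$2N^{2/3}\big[\langle Y_o,\nabla_zY_e\rangle-\langle\nabla_zY_o,Y_e\rangle\big].$$

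By Eq. (28), the terms of the bracket that contain $g$ average to $o(e^{-2Z})$. The remaining terms are

$$\bar p_oq_e-\bar q_op_e=2e^{-2z}(\bar\alpha_o\beta_e-\bar\beta_o\alpha_e)=\big(4\tau_e\alpha_\infty^2+o(1)\big)e^{-2Z}.$$

Equation (29) now shows that the $\tau=+1$ level is the lower one. Restoring the energy unit $U/4$,

$$\Delta_s=\big(4\alpha_\infty^2+o(1)\big)\,UN^{2/3}e^{-2Z}.\tag{30}$$

It remains to evaluate $Z$. Put $\delta=E/N$ and substitute $\cos\theta=\delta+(1-\delta)r$. Then

$$2Z=\sqrt{2N}\,(1-\delta)\int_0^1\sqrt{\frac{r}{(1-r)\,[1+\delta+(1-\delta)r]}}\;dr,$$

which is analytic at $\delta=0$. Its first two Taylor coefficients follow from

$$\int_{-\pi/2}^{\pi/2}(\cos\theta)^{1/2}d\theta=\frac{\sqrt2\,\pi}\Lambda,\qquad\int_{-\pi/2}^{\pi/2}(\cos\theta)^{-1/2}d\theta=2\sqrt2\,\Lambda.$$

Hence $2Z=(\pi/\Lambda)\sqrt N-\Lambda E/\sqrt N+O(N^{-1/6})$. Inserting Eq. (15) gives Eq. (7), and completes the proof. ∎

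## 7. Discussion

The $m=\pm1$ states of the four-site ring form a two-level system whose Rabi frequency is a stretched exponential in $N$. The barrier is smaller than a classical one by a factor of order $N$, and this changes the exponent from order $N$ to order $\sqrt N$.

*The role of the well.—* The anharmonic region around a flow-state fixes the prefactor, and it supplies the additional enhancement $\exp(\Lambda e_0N^{1/6})$. At $N=16$ the second term of the exponent in Eq. (7) is more than 60% of the first. The decrease of $\Delta_s$ at moderate $N$ is therefore expected to be slower than the leading term suggests. Since the expansion involves small powers of $N$, we do not claim quantitative accuracy at such values.

*Stronger interaction.—* The condition of small $N^2U/K$ keeps the multiplets from overlapping. At fixed $u$ and large $N$ they do overlap, and our proof does not apply. An adiabatic estimate based on Eq. (2), which we have not proved, replaces $S=\pi/\Lambda$ by $S(1+3u^2/320+\dots)$. This is a change of about one percent at $u=1$. Coupling to levels of other multiplets may provide an additional, chaos-assisted, channel [2,4]. Whether that channel dominates at fixed $u$ remains open. A slower-than-exponential decrease of $\Delta_s$ is not by itself evidence for it, since Eq. (7) has this property too.

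## Appendix A. A weighted Bernstein inequality

Let $F$ be a vector-valued trigonometric polynomial of degree at most $N/2$, and let $|\partial_\theta\ln w|\le2\sqrt N$. We show that $\|w\,\partial_\theta F\|_{L^2}\le CN\|wF\|_{L^2}$.

As a function of $\theta'$, the product $F(\theta')\cos^{2N}[(\theta'-\theta)/2]$ has degree at most $2N$. Its derivative at $\theta'=\theta$ is $\partial_\theta F(\theta)$. Such polynomials are reproduced by a de la Vallée Poussin kernel, whose derivative $k_N$ has $L^1$ norm at most $CN$ by Bernstein's inequality [15]. For $|r|\le\pi$,

$$\frac{w(\theta)}{w(\theta-r)}\cos^{2N}(r/2)\le e^{2\sqrt N|r|-Nr^2/4}\le e^4.$$

Hence $w\|\partial_\theta F\|\le e^4\,|k_N|*(w\|F\|)$ pointwise, and Young's inequality gives the claim.

## Appendix B. Proof of the Proposition

*Counting levels.* For $|E|\le CN^2$, the $\ell\ne0$ block of $-\ell/\eta+V-E$ is invertible. Taking the Schur complement, the number of multiplet levels below $E$ equals the number of negative eigenvalues of $W+(n+1)X(E)(n+1)-E$. Equation (4) gives $(n+1)^2\le2W+1$. In each sector, the $j$th level therefore differs from the $j$th eigenvalue $\lambda_j$ of $W$ by $O(\varepsilon^2)(1+\lambda_j)$.

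*Tails.* Consider a normalized solution of Eq. (11) with $E\le CN^{2/3}$. We allow $X=0$, so that eigenvectors of $W$ are included. Equations (4) and (12) give $\langle n^2+J^2\rangle\le CN^{2/3}$.

Let $\omega=e^{\lambda(n+|J|)}$. The Hermitian part of $\omega W\omega^{-1}$ differs from $W$ by $O(\lambda^2N^2)$. Thus

$$\big\langle\omega\psi,\big[2J^2+n^2-E-C(\lambda^2+\varepsilon^2)N^2\big]\omega\psi\big\rangle\le0.$$

For a small fixed $\lambda$, the bracket exceeds $cN^2$ wherever $n+|J|\ge N/200$. Hence $\|\omega\psi\|\le Ce^{\lambda N/200}$, which proves the tail bound.

Outside the tail, $\gamma(N_1)\gamma(N_2)=1+O((n+|J|)/N)$. Inside it, this factor is bounded by a power of $N$. The map $\psi\mapsto f$ therefore preserves inner products of such solutions asymptotically, with $\theta$ integrated over $[0,\pi]$.

*Compactness.* Restrict $f$ to $n\le n_*$, pair Eq. (11) with $f$, and take the real part. This gives

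$$\int_0^\pi\big(2\|\nabla f\|^2+\langle f,Tf\rangle\big)\,d\theta\le CN^{2/3}.$$

Interpolate $f$ linearly in $y$. By Eq. (14) and $T_0\ge N|\cos\theta|$, the quantity

$$\int\Big[|\partial_xf|^2+y\sin\theta\,|\partial_yf|^2+\big(|x|+x^2y+y^2\big)|f|^2\Big]dx\,dy$$

is bounded. With $y=\rho^2/4$, this controls the local $H^1$ norm of a function on $\mathbb R^3$ with polar radius $\rho$. It also prevents escape of the norm to infinity. By Rellich's theorem the functions $f$ are precompact in $L^2$, and their limits lie in the form domain of $h$.

*Identification of the limit.* Apply Eq. (10) to the samples of a Schwartz function $\zeta(x,y)$. Taylor expansion gives

$$N^{-2/3}W_\sigma\zeta=h\zeta+O(N^{-1/3})\quad\text{in }L^2,\tag{B.1}$$

and the same holds for the adjoint. Indeed, the difference term of $T$ gives $-\partial_yy\partial_y$, and its diagonal terms give $x^2y+y^2$. The operator $D$ tends to $-(2y\partial_y+1)$, so the terms containing it are of lower order.

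Testing Eq. (11) against such functions shows that every limit is a normalized eigenfunction of $h$, with eigenvalue $\lim E/N^{2/3}$. Orthogonal eigenvectors of $W$ have orthogonal limits. Let $e_1>e_0$ be the next eigenvalue of $h$. For large $N$, each sector thus contains at most one eigenvalue of $W$ below $\frac12(e_0+e_1)N^{2/3}$.

Conversely, take $\zeta=\phi$ and cut it off smoothly at $|x|\sim N^{1/3}$. Extend it by $f(\theta+\pi)=\tau(-1)^nf(\theta)$, and discard the Fourier components with $n+|J|>n_*$. The cutoffs cause errors smaller than any power of $1/N$. Inverting Eq. (8) gives a physical trial state, and Eq. (B.1) shows that $W$ has an eigenvalue $e_0N^{2/3}+O(N^{1/3})$ in each sector. The level counting now proves Eq. (15) and the gap, and the limit of $f$ must be $\phi$ up to a phase.

*Symmetry.* The reflection of the ring acts as $f(\theta)\mapsto(-1)^nf(-\theta)$. A simple level has definite parity under it, which means $f(\pi-\theta)=\pm f(\theta)$. Since $\phi$ is even in $x$, the sign is plus. This is equivalent to $f(-\theta)=\tau(-1)^nf(\theta)$. ∎

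## Appendix C. The well Hamiltonian

With $y=\rho^2/4$, the operator $h$ is $-2\partial_x^2-\Delta_\rho+x^2\rho^2/4+\rho^4/16$, acting on axially symmetric functions on $\mathbb R^3$. The transverse oscillator gives $h\ge|x|+y^2$. As in Simon's argument for the $x^2y^2$ potential [16], the spectrum is therefore discrete. The ground state is simple, positive and even in $x$. Agmon estimates and elliptic regularity [13] show that it is a Schwartz function.

*Bounds on $e_0$.* The trial function $\exp(-0.2x^2-1.6y)$ gives $e_0<1.79$. For the lower bound, use $-2\partial_x^2+x^2y\ge\sqrt{2y}$ and $-\partial_yy\partial_y\ge\frac32-\frac94y$. Since $\sqrt{2y}-\frac94y+y^2\ge0$, we obtain $e_0\ge3/2$.

*Lower bound on the tail.* Let $z=(\sqrt2/3)(x-e_0)^{3/2}$, and define

$$\zeta=e^{-3z/2}P^2,\qquad P=\max(1-xy/2,\,0).$$

On the support of $P$ we have $y^2\le4/x^2$ and

$$(-\partial_yy\partial_y+x^2y)P^2=x\,(2P-1+2P^2-2P^3)\le2xP^2.$$

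Also $\partial_xP^2\le0$ and $\partial_x^2P^2\ge0$. Hence

$$(h-e_0)\zeta\le\Big[-\tfrac94(x-e_0)+3\,\partial_x^2z+2x+4/x^2-e_0\Big]\zeta\le0$$

for $x\ge x_0$, where $x_0>e_0$ is sufficiently large.

Choose $c>0$ such that $c\zeta\le\phi$ on the line $x=x_0$. The positive part of $c\zeta-\phi$ in $x>x_0$ has non-positive expectation of $h-e_0$. Since $h\ge|x|$, that positive part must vanish. Thus $\phi\ge c\zeta$ for $x\ge x_0$, and

$$\int_0^\infty\phi(x,y)^2\,dy\ \ge\ c\,x^{-1}e^{-3z}.\tag{C.1}$$
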